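# Gromov–Witten invariants of O'Grady's tenfold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the genus 0 two-point reduced Gromov–Witten invariants of hyperkähler manifolds of OG10-type, for all insertions and all curve classes. The answer is a closed formula in the theta function of the root lattice $\mathsf E_6$. It yields the multiple cover formula, quasimodularity and a holomorphic anomaly equation for these invariants. The proof rests on a quadratic relation among the two-point invariants of an arbitrary hyperkähler manifold. For the tenfold, this relation recovers every two-point invariant from two extremal rays.

## 1. Introduction

### 1.1. Overview

Oberdieck [O4] conjectured that the curve counts of hyperkähler varieties of $K3^{[n]}$-type obey a multiple cover formula, are quasi-Jacobi forms, and satisfy a holomorphic anomaly equation. He proved this in genus 0 with at most three markings. His proof passes from the Hilbert scheme to the threefold $K3\times\mathbb P^1$, so it depends on the deformation type.

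We establish these three properties, together with a closed formula, for the two-point genus 0 invariants of O'Grady's exceptional tenfold. Equivalently, we determine reduced quantum multiplication by divisors on its entire cohomology. The method compares with no other counting theory. Modularity is forced by the associativity of quantum cohomology in families and the presence of a Lagrangian $\mathbb P^5$.

The result is not the full analogue of Oberdieck's conjectures. Positive genus is not treated. Neither are invariants with three or more insertions outside the subring generated by $H^2$.

### 1.2. Gromov–Witten theory

Let $X$ be a hyperkähler manifold of OG10-type. By [Ra] its Beauville–Bogomolov–Fujiki lattice is
$$\Lambda=H^2(X,\mathbb Z)\cong U^3\oplus \mathsf E_8(-1)^2\oplus \mathsf A_2(-1),\qquad \int_X\alpha^{10}=945\,(\alpha,\alpha)^5 .$$
We identify $H_2(X,\mathbb Z)$ with $\Lambda^\vee$. For $\beta\in\Lambda^\vee$ we write $\beta^2=(\beta,\beta)$, and $[\beta]$ for its *residue* in $\Lambda^\vee/\Lambda=\mathbb Z/3$. Then $\beta^2\in2\mathbb Z$ if $[\beta]=0$, and $\beta^2\in-\frac23+2\mathbb Z$ otherwise.

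Given $\beta\ne0$, pass to a marked deformation on which $\beta$ is of Hodge type and positive on a Kähler class. The reduced virtual class defines a degree-preserving operator
$$Z_\beta=\mathrm{ev}_*[\overline M_{0,2}(X,\beta)]^{\rm red}\in \operatorname{End}H^*(X).$$
It does not depend on the deformation.

### 1.3. Looijenga–Lunts–Verbitsky Lie algebra

Let $\widetilde H=H^2(X,\mathbb C)\oplus U_{\mathbb C}$, a quadratic space of dimension 26. The LLV algebra $\mathfrak{so}(\widetilde H)$ acts on $H^*(X,\mathbb C)$. It preserves the symmetric pairing $\langle a,b\rangle=(-1)^{\deg a-5}\int_Xa\cup b$, where $\deg$ is the complex degree. By [GKLR],
$$H^*(X,\mathbb C)=V\oplus W,$$
where $V$ and $W$ are irreducible of highest weights $(5)$ and $(2,2)$. The summand $V$ is the subring generated by $H^2$.

The space $V$ is spanned by the tensors $x^5$ with $x\in\widetilde H$ isotropic. The space $W$ is spanned by the tensors $\xi^2$, where $\xi=x\wedge y$ and $x,y$ span an isotropic plane. Put
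$$(\xi,\xi')=(x,x')(y,y')-(x,y')(y,x'),\qquad \xi\beta=(\beta,x)y-(\beta,y)x .$$
For isotropic $x\in H^2$ we let $x^5$ be the cup product. We scale the description of $W$ so that
$$\langle x^5,y^5\rangle=120\,(x,y)^5,\qquad \langle \xi^2,\xi'^2\rangle=-12\,(\xi,\xi')^2 .$$
This leaves a sign on $W$, which is fixed in Proposition 6.3.

### 1.4. Quasimodular forms

Let $E_k=1+O(q)$ be the Eisenstein series, $G_2=-E_2/24$, and $D=q\frac d{dq}$. Let $\eta$ be Dedekind's function. We use vector-valued forms with components indexed by $\mathbb Z/3$. The theta function $\theta$ of $\mathsf E_6$ has weight 3 and components
$$\theta_0=1+72q+270q^2+\cdots,\qquad \theta_{\pm1}=27q^{2/3}+216q^{5/3}+\cdots .$$
With $\psi=4D\theta-E_2\theta$, define cusp forms of weights 9, 11 and 8 by
$$\phi_9=\tfrac1{72}(E_6\theta+E_4\psi),\qquad \phi_{11}=\tfrac1{72}(E_4^2\theta+E_6\psi),\qquad (\chi_0,\chi_{\pm1})=(0,\pm\eta^{16}).$$
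Finally set
$$g_5=\theta,\qquad g_4=\tfrac{25}3D\theta,\qquad g_3=\tfrac{50}3D^2\theta,\qquad g_2=10D^3\theta-80\phi_9,$$
$$g_1=\tfrac53D^4\theta-\tfrac{320}9D\phi_9+\tfrac{400}{27}\phi_{11},$$
$$h_2=2\phi_9,\qquad h_1=\tfrac43D\phi_9-\tfrac89\phi_{11},$$
$$h_0=\tfrac1{210}D^5\theta-\tfrac2{45}D^2\phi_9-\tfrac8{297}D\phi_{11}+\tfrac8{385}E_4\phi_9 .$$

### 1.5. Main results

Define a series $\mathbf B(\beta)$ of self-adjoint operators on $H^*(X)$, polynomial in $\beta\in\widetilde H$, by
$$\begin{aligned}
\langle\mathbf B(\beta)x^5,y^5\rangle&=\eta^{-48}\sum_{m=1}^5g_m\,(x,y)^{5-m}(\beta,x)^m(\beta,y)^m,\\
\langle\mathbf B(\beta)x^5,\xi^2\rangle&=20\,\eta^{-48}\chi\,(\beta,x)^3(x,\xi\beta)^2,\\
\langle\mathbf B(\beta)\xi^2,\xi'^2\rangle&=\eta^{-48}\sum_{m=0}^2h_m\,(\xi,\xi')^{2-m}(\xi\beta,\xi'\beta)^m .
\end{aligned}\tag{1}$$
For $\beta\in\Lambda^\vee$, let $B_\beta$ be the coefficient of $q^{\beta^2/2}$ in the component $[\beta]$ of $\mathbf B(\beta)$.

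**Theorem 1.1** (Closed formula and multiple cover formula). *For every nonzero $\beta\in H_2(X,\mathbb Z)$,*
$$Z_\beta=\sum_{k\mid\beta}\frac1k\,B_{\beta/k}.$$

Thus $\mathbf B$ is the generating series of the primitive invariants. Let $\Delta_\beta$ be the Laplace operator of $\widetilde H$, and put $\mathbf N=g_1/(600\,\eta^{48})$.

**Theorem 1.2** (Holomorphic anomaly equation). *The part of $\mathbf B(\beta)$ of degree $k$ in $\beta$ is quasimodular of weight $-11-k$, and*
$$\frac{d}{dG_2}\mathbf B=-\Delta_\beta\mathbf B+10\,\mathbf N\cdot\mathrm{id}.$$

This is the counterpart, for vector-valued forms, of the equation for the two-point function in [O4, Sec. 11.1].

By the reduced WDVV equations and the reconstruction of Kontsevich and Manin, Theorem 1.1 determines every primary genus 0 invariant with at most two insertions outside $V$.

### 1.6. An application: uniruled divisors

The virtual count $N_\beta$ of uniruled divisors is defined by $\mathrm{ev}_*[\overline M_{0,1}(X,\beta)]^{\rm red}=N_\beta\,\beta\in H^2(X,\mathbb Q)$.

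**Corollary 1.3.** *For primitive $\beta$, the number $N_\beta$ is the coefficient of $q^{\beta^2/2}$ in $\mathbf N_{[\beta]}$. The first values are:*

| $\beta^2$ | $-2$ | $-2/3$ | $0$ | $4/3$ | $2$ |
|---|---|---|---|---|---|
| $N_\beta$ | 1 | 3 | 48 | 240 | 1458 |

### 1.7. Fiber classes and Lagrangian fibrations

Oberdieck asks in [O4] whether the fiber class invariants of every Lagrangian fibration with a section are quasi-Jacobi forms. For quantum multiplication by divisors on the tenfold the answer is positive. Let $F$ be the primitive curve class contracted by a Lagrangian fibration. Let $C_m$ be the part of $B_F$ of degree $2m$ in $F$.

**Corollary 1.4.** *For $\alpha\in H^2(X)$,*
$$\sum_{d\ge1}(\alpha,dF)\,Z_{dF}\,q^d=(\alpha,F)\sum_{m=1}^5C_m\sum_{d,k\ge1}d^{2m+1}q^{dk}.$$
*Up to a constant term, this is a combination of $E_4,E_6,\dots,E_{12}$.*

### 1.8. Strategy of the proof

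The main tool applies to every deformation type. Call a curve class $\Gamma$ *empty* if there is no rational curve on any deformation whose Hodge curve classes are the rational multiples of $\Gamma$.

**Theorem 1.5** (Wall relation). *Let $Y$ be a compact hyperkähler manifold whose Hodge curve classes form a lattice $N$ of rank 2. Let $\omega$ be a Kähler class, and let $\Gamma\in N$ be empty. Then*
$$\sum_{\substack{\beta_1+\beta_2=\Gamma,\ \beta_i\in N\\ \omega\cdot\beta_1>0,\ \omega\cdot\beta_2>0}}\det(\beta_1,\beta_2)\,Z_{\beta_2}Z_{\beta_1}=0 .$$

Let $\ell$ be the class of a line in a Lagrangian $\mathbb P^5\subset X$. The wall relation implies that $[\mathbb P^5]$ is an eigenvector of $\sum_iZ_{\beta+i\ell}$. By LLV symmetry this is a recursion on $\beta^2$. It can be solved for $Z_\beta|_V$ except at the zeros of some Gegenbauer polynomials. The recursion is compatible with modular transformations, so we can verify it for (1) on the first few coefficients. A second wall then determines $Z_\beta$ on $W$.

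The quotient $\theta/\eta^{48}$ has a geometric reading, which the proof does not use. The tenfold deforms to the intermediate Jacobian fibration of a cubic fourfold [LSV]. A general line in its base is a pencil of cubic threefolds with 48 singular members. The base locus of the pencil is a cubic surface, whose primitive lattice is $\mathsf E_6(-1)$.

### 1.9. History

The genus 0 multiple cover formula for K3 surfaces is due to Klemm, Maulik, Pandharipande and Scheidegger [KMPS]; see [OP] for recent work in higher genus. In $K3^{[n]}$-type it was conjectured in [O2] and proved in genus 0, with at most three markings, in [O3]. A formula for the two-point operator of the Hilbert scheme was conjectured in [O1]. The numbers $N_\beta$ were used to study uniruled divisors in [OSY].

Theorem 1.5 is a compact analogue of the flatness of the quantum connection of a symplectic resolution [BMO]. The Lagrangian nature of two-point classes is also central there. WDVV equations for families of K3 surfaces were used by Pandharipande and Yin [PY] to obtain relations among Noether–Lefschetz cycles. Here we use such equations to compute the invariants themselves.

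### 1.10. Plan of the paper

Section 2 contains the calculations with modular forms and proves Theorem 1.2. Section 3 treats LLV symmetry and monodromy. Theorem 1.5 is proved in Section 4. Section 5 computes two extremal rays. Section 6 proves Theorem 1.1, and Section 7 deduces the corollaries.

### 1.11. Conventions

As in [MP], virtual classes are also used for proper smooth families of Kähler manifolds. The letters $\ell$ and $\gamma$ always denote primitive classes of square $-4$ and $-\frac83$, respectively. We write $\mathfrak g_\beta\subset\mathfrak{so}(\widetilde H)$ for the stabilizer of $\beta$. The blocks of an operator $A$ are $A^{VV}$, $A^{VW}$, $A^{WV}:V\to W$ and $A^{WW}$. The space of harmonic symmetric tensors of degree $n$ is $\mathrm{Harm}_n$.

## 2. Quasimodular forms

### 2.1. Overview

We prove the anomaly equation and list the first coefficients of $\mathbf B$. We then show that the sums of $B_\beta$ along a line in $\Lambda^\vee$ are coefficients of modular forms. All forms may have a pole at the cusp. A quasimodular form is a polynomial in $G_2$ with modular coefficients.

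### 2.2. Proof of Theorem 1.2

The weights can be read off from the definitions. For $f$ modular of weight $k$,
$$\tfrac d{dG_2}D^if=-2i(k+i-1)D^{i-1}f .$$
Writing a prime for $\frac d{dG_2}$, we obtain
$$g_5'=h_2'=0,\qquad g_{m-1}'=-2m^2g_m\quad(2\le m\le5),$$
$$h_1'=-12h_2,\qquad h_0'=-4h_1-\tfrac15g_1 .$$
The polynomial $(\beta,x)^3(x,\xi\beta)^2$ is harmonic, and
$$\Delta_\beta\big[(\beta,x)^m(\beta,y)^m\big]=2m^2(x,y)(\beta,x)^{m-1}(\beta,y)^{m-1},$$
$$\Delta_\beta(\xi\beta,\xi'\beta)=4(\xi,\xi'),\qquad \Delta_\beta(\xi\beta,\xi'\beta)^2=12(\xi,\xi')(\xi\beta,\xi'\beta).$$
Substituting in (1) gives the equation. ∎

### 2.3. The first coefficients

The components $0$ and $\pm1$ of the cusp forms begin as follows:
$$\phi_9:\quad -6q+90q^2+\cdots,\qquad q^{2/3}-10q^{5/3}+\cdots,$$
$$\phi_{11}:\quad 18q-54q^2+\cdots,\qquad q^{2/3}-106q^{5/3}+\cdots .$$
Hence $B_\beta=0$ for $\beta^2<-4$, and the next two operators have the following coefficients.

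| $\beta^2$ | $g_5$ | $g_4$ | $g_3$ | $g_2$ | $g_1$ | $20\chi$ | $h_2$ | $h_1$ | $h_0$ |
|---|---|---|---|---|---|---|---|---|---|
| $-4$ | 1 | 0 | 0 | 0 | 0 | 0 | 0 | 0 | 0 |
| $-8/3$ | 27 | 150 | 200 | 0 | 0 | $\pm20$ | 2 | 0 | 0 |

We will also use
$$[g_1]_{q^{5/3}}=1800,\qquad [h_0]_{q^1}=[h_0]_{q^2}=0. \tag{2}$$

### 2.4. Sums along strings

Let $\lambda\in\Lambda^\vee$ be primitive with $\lambda^2<0$. A *string* is a coset $\beta+\mathbb Z\lambda$ with $\beta\in\Lambda^\vee\setminus\mathbb Z\lambda$. It is determined by the orthogonal projection $\beta_\perp$ of $\beta$ to $\lambda^\perp$. This projection lies in the dual of $\Lambda_\lambda=\Lambda\cap\lambda^\perp$. The *exponent* of the string is
$$\frac{\beta_\perp^2}2=\frac{\beta^2}2+\frac{(\beta,\lambda)^2}{2|\lambda^2|}.$$

**Proposition 2.1.** *Let $L\in\operatorname{End}H^*(X)$ commute with $\mathfrak g_\lambda$. There are vector-valued modular forms $r_j$ of weight $-\frac{21}2-j$ with the following properties. Their components are indexed by $\Lambda_\lambda^\vee/\Lambda_\lambda$. The coefficients of $r_j$ are $\mathfrak g_\lambda$-equivariant, operator-valued harmonic polynomials of degree $j$ on $\lambda^\perp\subset\widetilde H$. For every string,*
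$$\Big[L,\sum_iB_{\beta+i\lambda}\Big]=\sum_j\big[r_{j,[\beta_\perp]}\big]_{q^{\beta_\perp^2/2}}(\beta_\perp).\tag{3}$$
*If all exponents occurring in $r_j$ exceed $-(21+2j)/24$, then $r_j=0$.*

*Proof.* By Theorem 1.2 we can add a quasimodular multiple of the identity to $\mathbf B$ so that the sum $\widetilde{\mathbf B}$ is killed by $\frac d{dG_2}+\Delta_\beta$. For $\nu\in\Lambda_\lambda^\vee$ and $v\in\lambda^\perp$, put
$$R_\nu(v)=\sum_{t:\ \nu+t\lambda\in\Lambda^\vee}\big[L,\widetilde{\mathbf B}_{[\nu+t\lambda]}(v+t\lambda)\big]\,q^{-t^2\lambda^2/2}.$$
This depends only on $\nu$ modulo $\Lambda_\lambda$. The left side of (3) is the coefficient of $q^{\beta_\perp^2/2}$ in $R_{\beta_\perp}(\beta_\perp)$.

The series $R$ is a contraction of $\widetilde{\mathbf B}$ with unary theta series. It is therefore quasimodular for the Weil representation of $\Lambda_\lambda$; compare [Ma]. The series $\sum t^kq^{-t^2\lambda^2/2}$ has weight $k+\frac12$. Its $G_2$-derivative is obtained by applying $\frac1{\lambda^2}\partial_t^2$ to $t^k$. So in each term of $R$ the weight and the degree in $v$ add up to $-\frac{21}2$. Moreover $R$ is killed by $\mathcal D=\frac d{dG_2}+\Delta_v$.

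Put $Q=(v,v)-2D$. Write $R=r+QR'$, with $r$ harmonic in $v$. The term $QR'$ does not contribute to (3). Since $\dim\lambda^\perp=25$,
$$[\mathcal D,Q]=4\,\mathrm{weight}+4\,\mathrm{degree}+50,$$
and this operator vanishes on $R'$. Hence $\frac{d}{dG_2}r=-Q\mathcal DR'$. The top degree term shows that a harmonic element in the image of $Q$ is zero. So $r$ is modular, and we let $r_j$ be its part of degree $j$.

Under the last hypothesis, $\eta^{21+2j}r_j$ is a cusp form of weight 0 for a representation with finite image. It therefore vanishes. ∎

**Remark 2.2.** The stabilizer of $\lambda$ is transitive on the nonzero vectors of a given square in $\lambda^\perp$. Harmonic polynomials restrict injectively to each such quadric. So if (3) vanishes for one string, the corresponding coefficient of every $r_j$ vanishes.

By Eichler's criterion $\Lambda_\lambda$ contains a hyperbolic plane, say with isotropic basis $e,f$. Take $\beta$ whose component in this plane is $e+af$ with $a\in\mathbb Z$. This shows that every coefficient of $r_j$ corresponds to some string of primitive classes.

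## 3. Cohomology and monodromy

### 3.1. Overview

Symmetry reduces $Z_\beta$ to ten numbers. We then determine when these numbers are detected by the value of $Z_\beta$ on a single vector.

### 3.2. Invariant operators

**Lemma 3.1.** *The operator $Z_\beta$ is self-adjoint, kills the unit, and commutes with $\mathfrak g_\beta$. For $\beta\neq0$, every self-adjoint operator commuting with $\mathfrak g_\beta$ is a linear combination of the nine kernels in (1) and the kernel $(x,y)^5$.*

*Proof.* The first two claims follow from the symmetry of the markings and the string equation.

Let $\sigma$ be the symplectic form. Pairs of points joined by a chain of rational curves form an isotropic subset of $X\times X$ for $\sigma_1-\sigma_2$. So $Z_\beta$ commutes with cup product by $\sigma$. As $X$ deforms keeping $\beta$ of Hodge type, the classes $\sigma$ span $\beta^\perp\subset H^2$. Hence $Z_\beta$ commutes with the Lefschetz operators of all $\alpha\perp\beta$, and so also with their duals. These operators generate $\mathfrak g_\beta$.

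The regular functions on the orbit of $\beta$ form $\bigoplus_k\mathrm{Harm}_k$. An irreducible representation therefore has a $\mathfrak g_\beta$-invariant only if it is some $\mathrm{Harm}_k$, and then the invariant is unique up to scale. By Pieri's rule, $V\otimes V$, $V\otimes W$ and $W\otimes W$ contain 6, 1 and 3 such summands. The ten kernels are invariant and linearly independent. ∎

For $\beta^2\neq0$, restriction to $\mathfrak g_\beta$ gives
$$V=V_0\oplus\dots\oplus V_5,\qquad W=W_0\oplus W_1\oplus W_2 .$$
Here $V_j=\mathrm{Harm}_j(\beta^\perp)$, and $W_j$ has highest weight $(2,j)$. The unit lies in $V_5$. The only isomorphic summands are $V_2\cong W_0$, and the middle kernel of (1) identifies them.

Choose isotropic vectors $z,z^*\perp\beta$ with $(z,z^*)=1$. The tensors $(z\wedge x)^2$, with $x\perp z,z^*$ isotropic, span the top weight space of $W$ for $z\wedge z^*$. This space is a copy of $\mathrm{Harm}_2(\mathbb C^{24})$. On it the last three kernels of (1) become
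$$(x,y)^{2-m}(\beta,x)^m(\beta,y)^m,\qquad m=0,1,2.$$
An invariant operator on $W$ is therefore determined by its restriction to this space. If $\beta^2\ne0$, the three summands of this space lie in $W_0,W_1,W_2$. On $W_2$ only the kernel with $m=0$ is nonzero.

For non-isotropic $\lambda\perp z,z^*$ we define two vectors. Let $u_\lambda\in V$ be the harmonic projection of $\lambda^3z^2$. Let $w_\lambda\in\mathrm{Harm}_2(\mathbb C^{24})\subset W$ be the harmonic projection of $\lambda\otimes\lambda$.

### 3.3. Zonal vectors

**Lemma 3.2.** *Let $\beta,\lambda\in\mathbb C^d$ be linearly independent with $\lambda^2\ne0$. Let $p\in\mathrm{Harm}_n(\mathbb C^d)$ be the harmonic projection of $\lambda^{\otimes n}$.*

*(a) Suppose $\beta^2\ne0$, and let $t^2=(\beta,\lambda)^2/(\beta^2\lambda^2)$. The component of $p$ in $\mathrm{Harm}_j(\beta^\perp)$ vanishes if and only if the Gegenbauer polynomial $C^{(d/2-1+j)}_{n-j}$ vanishes at $t$.*

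*(b) Suppose $\beta^2=0$ and $(\beta,\lambda)\ne0$. An operator which commutes with the stabilizer of $\beta$ and has $p$ as an eigenvector is scalar.*

*Proof.* Pairing with $p$ is evaluation of harmonic polynomials at $\lambda$. The polynomials in the $j$-th summand are products of this Gegenbauer polynomial, homogenized, with harmonic polynomials of degree $j$ on $\beta^\perp$. This gives (a).

In (b), the operator $E_m$ with kernel $(x,y)^{n-m}(\beta,x)^m(\beta,y)^m$ is a nonzero multiple of $E_1^m$, and $E_1^{n+1}=0$. If a non-scalar polynomial in $E_1$ had $p$ as an eigenvector, then $E_np=0$. But $E_np$ is a nonzero multiple of $(\beta,\lambda)^n\beta^{\otimes n}$. ∎

Up to constants, the polynomials in (a) are the following.

| $j$ | $(n,d)=(5,26)$ | $(n,d)=(2,24)$ |
|---|---|---|
| 0 | $t(4t^2-1)(16t^2-1)$ | $24t^2-1$ |
| 1 | $320t^4-60t^2+1$ | $t$ |
| 2 | $t(32t^2-3)$ | $1$ |
| 3 | $32t^2-1$ | |
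| 4 | $t$ | |
| 5 | $1$ | |

Write $P_\ell\in V$ for the vector with $\langle P_\ell,x^5\rangle=(\ell,x)^5$. It is a multiple of the harmonic projection of $\ell^{\otimes5}$, and it spans the $\mathfrak g_\ell$-invariants of $H^*(X)$. Let $L_\ell$ be the operator $a\mapsto\langle P_\ell,a\rangle P_\ell$. By Section 2.3, $L_\ell=B_\ell$.

**Corollary 3.3.** *Let $\beta\in\Lambda^\vee$, and let $A$ be self-adjoint and commute with $\mathfrak g_\beta$. Assume $(\beta,\ell)=1$ in (i) and (ii), and $(\beta,\gamma)\in\{1,\pm\frac13\}$ in (iii).*

*(i) Suppose $A(1)=0$ and $A^{VV}P_\ell\in\mathbb CP_\ell$. If $\beta^2>-\frac83$, then $A^{VV}=0$. If $\beta^2=-\frac83$, then $A^{VV}$ vanishes on $V_j$ for $j\ne2$.*

*(ii) If $A^{WV}P_\ell=0$ and $\beta^2\ne-\frac83$, then $A^{WV}=0$.*

*(iii) If $A^{WW}w_\gamma=0$, then $A^{WW}=0$.*

*Proof.* First let $\beta^2\ne0$. In (i) and (ii) we have $t^2=-1/(4\beta^2)$. This is a zero in the table only in the following cases: $j=0$ and $\beta^2\in\{-1,-4\}$; $j=2$ and $\beta^2=-\frac83$; $j=3$ and $\beta^2=-8$. The square $-1$ does not occur in $\Lambda^\vee$. In (i) the eigenvalue is zero, because $A$ vanishes on $V_5$. In (iii), $t^2=\frac1{24}$ would force $\beta^2\in\{-9,-1\}$, which is impossible.

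If $\beta^2=0$, then (i) and (iii) follow from Lemma 3.2(b). For (ii), the middle kernel of (1) pairs $P_\ell$ with $\xi^2$ to a nonzero multiple of $(\beta,\ell)^3(\ell,\xi\beta)^2$. This is nonzero for general $\xi$. ∎

### 3.4. Monodromy

Let $\widetilde{SO}{}^+(\Lambda)$ be the group of orientation-preserving isometries of determinant 1 that act trivially on $\Lambda^\vee/\Lambda$. Its elements are monodromies [On]. By the global Torelli theorem and [MW], a monodromy operator is determined by its action on $H^2$. It normalizes the LLV action, so it agrees with the integrated LLV representation up to a sign on $W$. The group is perfect [GHS, Thm. 1.7], so the sign is trivial.

By Eichler's criterion, the group is transitive on primitive classes of given square and residue. Consequently, *for primitive $\beta$, the ten coefficients of $Z_{m\beta}$ depend only on $m$, $\beta^2$ and $[\beta]$.*

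**Lemma 3.4.** *Let $\beta$ be primitive. There is a class $\ell$ with $(\beta,\ell)=1$. If $[\beta]=0$, there are classes $\gamma$ with $(\beta,\gamma)=0$ and with $(\beta,\gamma)=1$. If $[\beta]\ne0$, there are classes $\gamma$ with $[\gamma]=\pm[\beta]$ and $(\beta,\gamma)=\pm\frac13$. In each case the two classes can be taken to form a basis of a saturated sublattice of $\Lambda^\vee$.*

*Proof.* Let $e_1,f_1$ and $e_2,f_2$ be isotropic bases of two copies of $U$. By Eichler's criterion we may assume $\beta=e_1+af_1+\mu$, where $\mu\in\mathsf A_2(-1)^\vee$ is zero or has square $-\frac23$. Take
$$\ell=f_1+e_2-2f_2,\qquad \gamma=cf_1+e_2-f_2+\mu',$$
where $\mu'\in\mathsf A_2(-1)^\vee$ has square $-\frac23$. Then $(\beta,\gamma)=c+(\mu,\mu')$. If $\mu=0$ choose $c\in\{0,1\}$. Otherwise choose $(c,\mu')=\pm(1,\mu)$. ∎

## 4. The wall relation

### 4.1. Overview

The reduced WDVV equations are linear in the reduced invariants. Quadratic terms appear when one uses the ordinary theory of a two-parameter family.

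### 4.2. Proof of Theorem 1.5

Let $\dim Y=2n$. Choose a two-dimensional slice $T$ of the Kuranishi space on which the periods of a basis of $N$ are coordinates. Let $\mathcal Y\to T$ be the family. For nonzero $\beta\in N$ the Hodge locus $T_\beta$ is a line through the origin. Independent classes give transverse lines.

The ordinary virtual class of $\overline M_{0,k}(\mathcal Y/T,\beta)$ has dimension $2n-1+k$. It equals the reduced virtual class of the family over $T_\beta$. This is the local form of the Gromov–Witten/Noether–Lefschetz correspondence [MP], [O2].

At a very general point of $T_\Gamma$, the Hodge curve classes are the rational multiples of $\Gamma$. Since $\Gamma$ is empty and the moduli spaces are proper over $T$, we may shrink $T$ so that all genus 0 stable maps of class $\Gamma$ lie over the origin. We arrange the same for the smaller positive multiples of $\Gamma$. In particular $\overline M_{0,4}(\mathcal Y/T,\Gamma)$ is compact.

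Insert $D_1,D_2\in H^2(Y)$ and $a,b\in H^*(Y)$. Pull back from $\overline M_{0,4}$ the equality of boundary points
$$(D_1,a\,|\,D_2,b)=(D_2,a\,|\,D_1,b).$$
There are three kinds of splittings $\Gamma=\beta_1+\beta_2$.

* *One class is zero.* By the divisor equation the term is a pairing with $\mathrm{ev}_*[\overline M_{0,2}(\mathcal Y/T,\Gamma)]^{\rm vir}$. This cycle has dimension $2n+1$. It is supported on an isotropic subset of $Y\times Y$, which has dimension at most $2n$. So it vanishes.
* *Both classes are nonzero and proportional.* Both virtual classes are pushed forward from the central fiber. Their refined intersection along the diagonal of $T$ is zero.
* *The classes are independent.* Since $T_{\beta_1}$ and $T_{\beta_2}$ are transverse, intersection with the diagonal of $T$ restricts both factors to the reduced classes of $Y$. The term is $(D_1\cdot\beta_1)(D_2\cdot\beta_2)\int_YZ_{\beta_2}Z_{\beta_1}(a)\cup b$.

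The sum of the terms of the third kind is thus symmetric in $D_1,D_2$. Choose $D_1,D_2$ restricting to a basis of $N^\vee_{\mathbb Q}$. ∎

### 4.3. Consequences for the tenfold

We use two known results.

1. Suppose the Hodge curve classes of a manifold of OG10-type are generated by a primitive class of negative square. If the manifold contains a rational curve, that class defines a wall of the Kähler cone [AV1]. Its square is then $-\frac23$, $-2$, $-\frac83$ or $-4$ [MO]. Hence every multiple $\Gamma$ of a primitive class of square less than $-4$ is empty, and $Z_\Gamma=0$.
2. Every positive three-plane in $\Lambda_{\mathbb R}$ which is orthogonal to no wall class is spanned by the Kähler classes of a hyperkähler structure in the given component of Teichmüller space [AV2].

By the first result, each string contains only finitely many $\beta$ with $Z_\beta\ne0$.

**Corollary 4.1.** *Let $\lambda$ be primitive with $\lambda^2<0$. Suppose $kZ_{k\lambda}=L$ for all $k\ge1$. Then for every string,*
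$$\Big[L,\sum_iZ_{\beta+i\lambda}\Big]=0.\tag{4}$$

*Proof.* Let $N$ be the saturation of $\mathbb Z\beta+\mathbb Z\lambda$, and choose a very general period $\sigma\perp N$. Choose a real class $\omega_0\perp\sigma,\lambda$ with $\omega_0^2>0$ and $(\omega_0,\beta)>0$. After possibly conjugating $\sigma$, there is a deformation with period $\sigma$ on which $\omega_0-\epsilon\lambda$ is Kähler for all small $\epsilon>0$.

Orient $N/\mathbb Z\lambda\cong\mathbb Z$ so that $\beta$ has positive image. Effective classes then have non-negative image. For $j\gg0$ the class $\Gamma=\beta+j\lambda$ is empty. The splittings of $\Gamma$ into two classes with positive image involve finitely many strings, independent of $j$. For $j\gg0$ they contribute nothing. Theorem 1.5 therefore reads
$$\sum_{k\ge1}\big[kZ_{k\lambda},Z_{\beta+(j-k)\lambda}\big]=0,$$
which is (4). ∎

**Corollary 4.2.** *Let $\gamma,\gamma'$ be classes of square $-\frac83$ with $(\gamma,\gamma')=\pm\frac13$ which span a saturated lattice. Then $Z_{k\gamma}$ and $Z_{k'\gamma'}$ commute for all $k,k'\ge1$.*

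*Proof.* The lattice is negative definite, so we may take a deformation on which it is the lattice of Hodge curve classes and both generators are positive. Its primitive vectors other than $\pm\gamma,\pm\gamma'$ have square at most $-\frac{14}3$. Apply Theorem 1.5 to $\Gamma=k\gamma+k'\gamma'$. ∎

## 5. Two extremal rays

### 5.1. Overview

We now compute the only Gromov–Witten invariants that are taken directly from geometry.

**Proposition 5.1.** *Let $k\ge1$.*

*(a) We have $kZ_{k\ell}=L_\ell$.*

*(b) If $\delta^2=-\frac23$ and $\alpha\in H^2(X)$, then $kZ_{k\delta}(\alpha)=3(\alpha,\delta)\delta$.*

### 5.2. Proof of Proposition 5.1

Let $S$ be a K3 surface with $\operatorname{Pic}S=\mathbb ZH$ and $H^2=2$. Put $v=(0,H,-2)$. Let $M$ be the moduli space of semistable sheaves with Mukai vector $2v$, and let $X\to M$ be O'Grady's resolution. The exceptional divisor $\Sigma$ has square $-6$, and $\Sigma^\perp\subset H^2(X,\mathbb Z)$ is identified with $v^\perp$ [Ra], [PR].

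(b) Generically along its singular locus, $M$ has transversal $A_1$ singularities. The fiber class $\delta$ satisfies $\Sigma\cdot\delta=-2$, so $\delta=\Sigma/3$. Curves of class $k\delta$ are contracted in $M$. Hence $Z_{k\delta}(\alpha)$ is a multiple of $\Sigma$, and the multiple can be computed at a general point. The invariants of $T^*\mathbb P^1$ give $Z_{k\delta}(\alpha)=\frac1k(\alpha,\delta)\Sigma$. The reflection in $\Sigma$ is a monodromy and exchanges the two nonzero residues. So the formula holds for all classes of square $-\frac23$.

(a) The sheaves $\mathcal O_C$ with $C\in|2H|$ are stable and form a Lagrangian $\mathbb P^5\subset X\setminus\Sigma$. The resolution $\mathcal O_S(-2H)\to\mathcal O_S$ shows that the class of a line is, up to sign, the projection of $(1,0,1)$ to $v^\perp$. This projection is $(1,0,1)-v$, of square $-4$. The line has degree one over $|2H|$, so its class $\ell$ is primitive.

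We claim that all curves of class $k\ell$ lie in this $\mathbb P^5$; compare [MZ]. In the half-plane of tilt stability, the walls for $2v$ are semicircles with center $-1$. Suppose a subobject of rank $r\ge1$ destabilizes along a semicircle of radius $\rho$. Along the diameter its twisted degree, in units of $H$, stays between 0 and 2. Hence $r\rho\le1$. If $\rho=1$, the subobject has rank 1 and $c_1=\mathrm{ch}_2=0$, so it is $\mathcal O_S$. Thus the first wall destabilizes exactly the sheaves $\mathcal O_C$.

By the positivity lemma of Bayer and Macrì, in the form given in [MZ], this wall defines a nef class on $M$. It has degree zero precisely on the curves in $\mathbb P^5$. A curve of class $k\ell$ in $X$ therefore consists of curves in $\mathbb P^5$ and curves contracted in $M$. Since $\ell$ and $\delta$ are independent, the claim follows.

The reduced invariants of class $k\ell$ are thus those of $T^*\mathbb P^5$. They equal the ordinary invariants of its deformation $\mathcal O_{\mathbb P^5}(-1)^{\oplus6}$. The degree $k$ invariant through two points of $\mathbb P^5$ is $1/k$ [LLW, Thm. 3.1]. Finally, $[\mathbb P^5]$ is $\mathfrak g_\ell$-invariant by Lemma 3.1, and $\int_{\mathbb P^5}x^5=(\ell,x)^5$. So $[\mathbb P^5]=P_\ell$. ∎

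## 6. Proof of the closed formula

### 6.1. Overview

Put
$$Z'_\beta=\sum_{k\mid\beta}\tfrac1kB_{\beta/k}.$$
We show that $Z'$ satisfies (4) for $\lambda=\ell$. We then prove $Z=Z'$ for the blocks $VV$, $WV$ and $WW$, in this order.

Two elementary observations are used repeatedly.

**(A)** For fixed $k$, the classes $\beta'$ with $k\beta'$ in a given string form a string or the empty set. So if $B$ satisfies (4) on all strings, then so does $Z'$.

**(B)** Suppose $Z$ and $Z'$ both satisfy (4) and agree in divisibility less than $m$. For primitive $\beta$ put $\varepsilon_\beta=Z_{m\beta}-Z'_{m\beta}$. Let $\beta,\lambda$ be as in Lemma 3.4. The class $m\beta+i\lambda$ has divisibility $\gcd(m,i)$, so
$$\Big[L,\sum_i\varepsilon_{\beta+i\lambda}\Big]=0.$$
Moreover $(\beta+i\lambda)^2<\beta^2$ for $i\neq0$, and $\varepsilon_\beta=0$ for $\beta^2<-4$. We can therefore argue by induction on $m$ and then on $\beta^2$. For $\lambda=\ell$ this applies to the blocks $VV$ and $WV$ separately.

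### 6.2. The series satisfies the first recursion

Let $x',y'$ be the projections of $x,y$ to $\gamma^\perp$. The table in Section 2.3 can be rewritten as
$$\langle B_\gamma x^5,y^5\rangle=200\,(\gamma,x)^3(\gamma,y)^3\Big((x',y')^2-\tfrac1{25}(x',x')(y',y')\Big).\tag5$$
The last factor is the pairing of $\mathrm{Harm}_2(\gamma^\perp)$. So $B_\gamma|_V$ factors through $V_2$. Likewise $B_\beta|_V$ factors through $V_0$ when $\beta^2=-4$.

**Proposition 6.1.** *For every string, $[L_\ell,\sum_iB_{\beta+i\ell}]=0$.*

*Proof.* Apply Proposition 2.1 with $L=L_\ell$. Since $P_\ell$ spans the $\mathfrak g_\ell$-invariants, $L_\ell$ commutes with every invariant operator. Hence $r_0=0$.

A class with $(\beta,\ell)=b$ contributes to the exponent $\beta^2/2+b^2/8$. The contributions below $-\frac78$ are the following.

* $\beta^2=-4$ and $|b|\le2$. Here $t^2\in\{0,\frac1{16},\frac14\}$, so $B_\beta P_\ell=0$ by Lemma 3.2.
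* $\beta^2=-\frac83$ and $|b|\le1$. Here $t^2\in\{0,\frac3{32}\}$, so again $B_\beta P_\ell=0$.
* $\beta^2=-2$ and $b=0$, with exponent $-1$. The residue is zero, so $B_\beta$ is an even polynomial in $\beta=\beta_\perp$. It contributes only for even $j$.

Thus all exponents of $r_j$ are at least $-\frac78$ for odd $j$, and at least $-1$ for even $j$. Since $-\frac78>-\frac{23}{24}$ and $-1>-\frac{25}{24}$, every $r_j$ vanishes. ∎

By (A), Corollary 4.1 and Proposition 5.1(a), both $Z$ and $Z'$ satisfy (4) for $\lambda=\ell$. They also agree on all multiples of classes of square $-4$.

### 6.3. Two insertions from $V$

**Proposition 6.2.** *We have $Z^{VV}=Z'^{VV}$.*

*Proof.* Use (B) for the block $VV$. For $\beta^2=-\frac83$, Corollary 3.3(i) and (5) give $\varepsilon^{VV}_\beta=\kappa_{[\beta]}B^{VV}_\beta$ for constants $\kappa_{\pm1}$. Put $\kappa_0=0$.

The residue is constant along an $\ell$-string. So by Proposition 6.1 the operators $\varepsilon_\beta^{VV}-\kappa_{[\beta]}B^{VV}_\beta$ satisfy the relation in (B). They vanish for $\beta^2\le-\frac83$. By Corollary 3.3(i) and induction they vanish for all primitive $\beta$.

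Now let $\delta^2=-\frac23$. Write the unit as a multiple of $e^5$, with $e\in U$ isotropic, so that $H^2=\{e^4\alpha\}$. Polarizing (1) gives
$$\mathbf B(\beta)\alpha=\mathbf N\cdot(\alpha,\beta)\beta\qquad(\alpha,\beta\in H^2).\tag6$$
By (2), $B_\delta\alpha=3(\alpha,\delta)\delta$. By Section 2.3, $B_{k\delta}\alpha=0$ for $k\ge2$. Proposition 5.1(b) now shows that $\varepsilon_\delta$ vanishes on $H^2$. Since $B_\delta$ does not, $\kappa_{\pm1}=0$. ∎

### 6.4. The second wall

**Proposition 6.3.** *For one choice of the sign on $W$, we have $kZ_{k\gamma}=B_\gamma$ for all $\gamma$ and all $k\ge1$.*

*Proof.* Choose $\gamma'$ as in Lemma 3.4, with $[\gamma']=\pm[\gamma]$ and $(\gamma,\gamma')=\pm\frac13$. The operators $K=kZ_{k\gamma}$ and $K'=k'Z_{k'\gamma'}$ commute by Corollary 4.2. Restrict them to the multiplicity space of $\mathrm{Harm}_2(\{\gamma,\gamma'\}^\perp)$ in $H^*(X)$.

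Let $u,w$ be the unit vectors in this space defined by $u_\gamma,w_\gamma$. Let $u',w'$ be defined by $u_{\gamma'},w_{\gamma'}$ with the same normalizing constants. With $t=(\gamma,\gamma')/\gamma^2=\mp\frac18$, their pairings are normalized Gegenbauer polynomials:
$$c=\langle u,u'\rangle=\frac{t(32t^2-3)}{29}=\pm\frac5{464},\qquad c'=\langle w,w'\rangle=\frac{24t^2-1}{23}=-\frac5{184}.$$
By Proposition 6.2 and Lemma 3.1,
$$K^{VV}=s\,uu^T,\qquad K^{WV}=b\,wu^T,\qquad K^{WW}w=a\,w .$$
The same holds for $K'$, with constants $s,b',a'$. Formula (5) gives
$$s=\frac{200}{120}\cdot\frac1{10}\cdot\frac{29}{32}\cdot\Big(-\frac83\Big)^3=-\frac{232}{81}.$$
Here $\frac1{10}=\binom52^{-1}$ comes from symmetrization, and $\frac{29}{32}$ from the harmonic projection $t^3-\frac3{32}t$.

The vectors $u,u'$ are independent. So the blocks $VV$ and $WV$ of $[K,K']=0$ give
$$s^2c+bb'c'=0,\qquad scb\,w+b'K^{WW}w'=0.\tag7$$

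First take $[\gamma']=[\gamma]$. If $k=k'$, then $b=b'$ by monodromy, so $b^2=\frac{23}{58}s^2\ne0$. Taking $k'=1$ then shows that $b$ is independent of $k$. The second equation becomes $K^{WW}w'=-sc\,w$. By Lemma 3.2, $w'$ has a nonzero component in each of $W_0,W_1,W_2$. Hence $K^{WW}$ vanishes on $W_1\oplus W_2$, and
$$a=-\frac{sc}{c'}=-\frac{92}{81},\qquad b^2=sa.$$

We compare this with $B_\gamma$. Its block $WW$ has kernel $2(\xi\gamma,\xi'\gamma)^2$. This block is supported on $W_0$, with eigenvalue
$$-\frac2{12}\cdot\frac{23}{24}\cdot\Big(\frac83\Big)^2=-\frac{92}{81}.$$
The identity $20^2=200\cdot2$ says that $B_\gamma$ also satisfies $b^2=sa$. So $K=B_\gamma$ up to the sign of the mixed block.

Choose the sign on $W$ so that they agree for $[\gamma]=1$. Taking $[\gamma']=-[\gamma]$ in (7) gives $b'=-b$. This matches $\chi_{-1}=-\chi_1$. ∎

In particular, by Corollary 4.1, $Z$ satisfies (4) for $\lambda=\gamma$ and $L=B_\gamma$.

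### 6.5. One insertion from $V$

**Proposition 6.4.** *We have $Z^{WV}=Z'^{WV}$.*

*Proof.* Use (B) for the block $WV$, where the relation reads $\sum_i\varepsilon^{WV}_{\beta+i\ell}P_\ell=0$. For $\beta^2\le-\frac83$ we have $\varepsilon_\beta=0$ by Propositions 5.1(a) and 6.3. For larger squares, apply Corollary 3.3(ii) inductively. ∎

### 6.6. Conclusion

The difference $Z-Z'$ now has only a block $WW$.

**Proposition 6.5.** *For every string, $[B_\gamma,\sum_iB_{\beta+i\gamma}]=0$.*

*Proof.* Apply Proposition 2.1 with $L=B_\gamma$. On a string of primitive classes, the left side of (3) equals $-[B_\gamma,\sum_i\varepsilon_{\beta+i\gamma}]$, where $\varepsilon_\beta=Z_\beta-B_\beta$. We know that $\varepsilon_\beta=0$ for $\beta^2\le-\frac83$. By Remark 2.2, all exponents of $r_j$ are at least $-1$. Hence $r_j=0$ for $j\ge2$.

Next we show that $\varepsilon_\beta=0$ for $\beta^2=-2$. By Lemma 3.4 and monodromy we may assume $\beta\perp\gamma$. Then $\beta$ is the only class in its string that contributes.

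The commutator $[B_\gamma,B_\beta]$ is even in $\beta$, so it comes from $r_0$ and is $\mathfrak g_\gamma$-invariant. Its block $WV$ is $\varepsilon_\beta B_\gamma^{WV}$. Therefore $\varepsilon_\beta$ acts by a scalar $\kappa$ on the image of $B^{WV}_\gamma$, which is $\mathrm{Harm}_2(\gamma^\perp)\subset W$.

This subspace projects nontrivially to all three $\mathfrak g_\beta$-summands of $W$. Indeed, $w_\gamma$ has nonzero components in $W_0$ and $W_2$ by Lemma 3.2. The tensor $z\beta\in\mathrm{Harm}_2(\gamma^\perp)$ is odd under the reflection in $\beta$, so it lies in $W_1$. Thus $\varepsilon_\beta=\kappa\cdot\mathrm{id}_W$.

To find $\kappa$, use $[B_\gamma,Z_\beta]=0$, and note that $Z_\beta^{WV}=0$ because $[\beta]=0$. The block $VV$ shows that $u_\gamma$ is an eigenvector of $Z_\beta$. This vector pairs nontrivially with $x^5$ for a general isotropic $x\perp\beta$. So it has a nonzero component in $V_5$, and the eigenvalue is zero. The block $WV$ then gives $Z_\beta w_\gamma=0$, so $Z_\beta$ vanishes on $W_2$. By (2), $B_\beta$ also vanishes on $W_2$. Hence $\kappa=0$.

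We now have $\varepsilon_\beta=0$ for all primitive $\beta$ with $\beta^2\le-2$. So all exponents of $r_0$ and $r_1$ are at least $-\frac13$, and these forms vanish too. ∎

*Proof of Theorem 1.1.* By (A) and Proposition 6.5, both $Z$ and $Z'$ satisfy (4) for $\lambda=\gamma$. Use (B), with $(\beta,\gamma)\in\{1,\pm\frac13\}$. By induction on $\beta^2$ the relation reduces to $[B_\gamma,\varepsilon_\beta]=0$. Its block $WV$ gives $\varepsilon_\beta w_\gamma=0$. By Corollary 3.3(iii), $\varepsilon_\beta=0$. ∎

## 7. Applications

*Proof of Corollary 1.3.* The divisor equation gives $Z_\beta\alpha=N_\beta(\alpha,\beta)\beta$ for $\alpha\in H^2$. Compare with (6). The table follows from
$$\mathbf N_0=\eta^{-48}\,(q+234q^3+\cdots),\qquad \mathbf N_{\pm1}=\eta^{-48}\,(3q^{5/3}+96q^{8/3}+\cdots).\qquad∎$$

Only the value 3 in that table entered the proof. The value 1 agrees with the exceptional divisor of a $(-2)$-class. The value 48 agrees with the degree of the discriminant of the intermediate Jacobian fibration.

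*Proof of Corollary 1.4.* The class $F$ is isotropic, so its residue is zero and $B_F$ is even in $F$. By (2) it has no part of degree zero. Hence $B_{dF}=\sum_{m=1}^5d^{2m}C_m$. Substitute this in Theorem 1.1. ∎
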